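\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{stmaryrd}
\usepackage{hyperref}
\newcommand{\op}{\llbracket}
\newcommand{\cl}{\rrbracket}
\def\pv#1{\ensuremath{\mathsf{#1}}}
\def\Om#1#2{\ensuremath{\overline{\Omega}_{#1}{\pv{#2}}}}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}

\title[When definability implies reducibility]{The signatures for which
  definability implies reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine the implicit signatures $\sigma$ such that every
  pseudovariety of semigroups defined by $\sigma$-identities is
  $\sigma$-reducible for the equation $x=y$: they are those in which
  every pseudoword can be written. For any other signature, there is a
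  counterexample defined by word identities, one of which is
  $x^2=x^3$. We also construct a single aperiodic pseudovariety,
  defined by finitely many word identities, that is not reducible for
  any signature of computable operations. The non-reducibility
  theorems of Almeida and Kl\'\i ma are shown to hold without their
  combinatorial hypotheses and on a larger interval.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Eilenberg's correspondence \cite{Eilenberg} turns many questions about
regular languages into membership problems for pseudovarieties of
semigroups. The operators that arise in this way need not preserve
decidability \cite{ABR,AuS}, which has led to the study of stronger
properties. Two of them, considered by Almeida and Steinberg
\cite{AS}, depend on an implicit signature~$\sigma$. A pseudovariety
may be definable by $\sigma$-identities. It may also be
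$\sigma$-reducible for the equation $x=y$, meaning that this equation
can be solved by $\sigma$-words, under given regular constraints,
whenever it can be solved at all. The second property implies the
first.

Almeida and Kl\'\i ma \cite{AK} showed that the converse fails. They
proved that no pseudovariety between \pv{Ab} and \pv{Com} is
$\omega$-reducible \cite[Theorem~4]{AK}. They also considered the
pseudovariety $\pv H_\sigma$ of the finite groups in which all members
of~$\sigma$ take the value~$1$. When it has infinite exponent, they
proved that certain intervals of pseudovarieties of groups and of
completely regular semigroups around $\pv H_\sigma$ have no
$\sigma\cup\{\omega\}$-reducible member, provided that $\sigma$
consists of binary operations satisfying conditions on their suffixes,
subwords, or factors \cite[Theorems~5 and~7]{AK}.

These examples leave open the possibility that definability implies
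reducibility for a better chosen signature. Indeed, \pv{Com} and \pv G
are reducible for the signature $\kappa$ given by the
$(\omega-1)$-power (see \cite{AK,AS}), and further positive results,
including the case of all finite aperiodic semigroups, are found
in~\cite{ACZ}. For the pseudovarieties of $p$-groups and of nilpotent
groups, and for decidable pseudovarieties of Abelian groups,
reducibility has been obtained by adding computable operations
to~$\kappa$ \cite{Almeida:dyn,Ali1,Ali2}.

The purpose of this paper is to settle the matter for all signatures.
Our main result, Theorem~\ref{t:main}, states that
$\sigma$-definability implies $\sigma$-reducibility only in the
trivial case in which every pseudoword is a $\sigma$-word. In every
other case, and so for every countable signature, there is a
counterexample which is defined by word identities and satisfies
$x^2=x^3$. The index~$2$ in this identity is the least possible.
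Theorem~\ref{t:fb} provides a finitely based aperiodic example for
which no choice of computable operations restores reducibility. Before
that, we show in Theorem~\ref{t:cr} that the three theorems of
\cite{AK} are cases of one statement, with no restriction on the arity
or on the combinatorics of the operations. In the completely regular
case, infinite exponent then turns out to be necessary and sufficient
for non-reducibility.

The proof of Theorem~\ref{t:cr} develops the idea of
\cite[Theorem~4]{AK} of forcing a letter to occur a negative number of
times. For Theorem~\ref{t:main}, we write along a word its evaluations
in all finite monoids, in periodic layers of the kind familiar from
Toeplitz sequences. Theorem~\ref{t:fb} relies on the simulation of a
machine by semigroup identities, an idea that goes back to Murski\u\i\
\cite{Murskii}; see also~\cite{ABR}. The closest earlier results of
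that type concern the undecidability of pointlike sets \cite{RS,AuS}.
They deal with deciding whether a solution exists, whereas our concern
is the form of the solutions.

\section{Preliminaries}
\label{sec:prelims}

We use the notation of \cite{AK} and refer to \cite{Almeida:book} for
background. Alphabets are finite and all pseudovarieties are
pseudovarieties of semigroups; in particular, variables are never
replaced by the empty word~$1$. The elements of the free profinite
semigroup \Om AS are the \emph{pseudowords}, and those outside $A^+$
are \emph{infinite}. The set of letters occurring in a pseudoword $w$
is its \emph{content} $c(w)$. Taking closures in \Om AS defines an
isomorphism $L\mapsto\overline L$ from the Boolean algebra of regular
languages to that of clopen sets.

An \emph{implicit signature} $\sigma$ is a set of pseudowords, viewed
as operations, which includes multiplication; multiplication is left
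out of the notation. The signatures $\omega$ and $\kappa$ are given by
$x^\omega$ and $x^{\omega-1}$, respectively. The \emph{$\sigma$-words}
are the pseudowords obtained from letters by finitely many
applications of operations from~$\sigma$. A mapping $\pi:D\to A$
between alphabets extends to a continuous homomorphism
$\Om DS\to\Om AS$, also denoted~$\pi$, which sends $\sigma$-words to
$\sigma$-words. The pseudovariety defined by a set $\Sigma$ of
pseudoidentities is denoted $\op\Sigma\cl$. It is
\emph{$\sigma$-equational} if $\Sigma$ may be chosen to involve only
$\sigma$-words, and \emph{equational} if words suffice.

Let $K,L\subseteq A^+$ be regular languages. A \emph{\pv V-solution}
for $(K,L)$ is a pair $(u,v)\in\overline K\times\overline L$ such that
$\pv V\models u=v$. The pseudovariety \pv V is
\emph{$\sigma$-reducible} (for the equation $x=y$) if every such pair
of languages that has a \pv V-solution has one consisting of
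$\sigma$-words. It is \emph{word reducible} if words suffice. This
agrees with the definition by triples $(S,s,t)$ in~\cite{AK}: in one
direction, take for $K$ and $L$ the preimages of $s$ and~$t$, and in
the other take a finite quotient $S$ of $A^+$ recognizing both
languages.

Let $\Sigma$ be a set of word identities. A language $F\subseteq A^+$
is \emph{closed under~$\Sigma$} if $p\psi(U)q\in F$ implies
$p\psi(U')q\in F$ whenever $U=U'$ or $U'=U$ belongs to~$\Sigma$,
$p,q\in A^*$, and $\psi$ substitutes words of $A^+$ for the variables.
Equivalently, the syntactic semigroup of $F$ satisfies~$\Sigma$. If
$F$ is regular, then that semigroup is finite and recognizes
$\overline F$, which gives the following.

\begin{Lemma}\label{l:closed}
  Let $F$ be a regular language closed under~$\Sigma$. If
  $\op\Sigma\cl\models u=v$ and $u\in\overline F$, then
  $v\in\overline F$.\qed
\end{Lemma}

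As usual, \pv G, \pv{Ab}, \pv{Com}, and \pv{CR} consist of the finite
groups, Abelian groups, commutative semigroups, and completely regular
semigroups. The pseudovariety $\pv{CR}(\pv H)$ consists of the members
of \pv{CR} whose subgroups lie in~\pv H, and \pv{DG} of the finite
semigroups whose regular $\mathcal D$-classes are groups. A finite
semigroup $S$ belongs to \pv{LV} if $eSe\in\pv V$ for every idempotent
$e\in S$. A pseudovariety has \emph{finite exponent} if it satisfies
$x^{\omega+n}=x^\omega$ for some $n\ge1$. Otherwise, it has
\emph{infinite exponent}, which means that it contains arbitrarily
large cyclic groups.

We need one positive fact, which is a combination of known results.

\begin{Prop}\label{p:positive}
  Every pseudovariety of finite exponent contained in \pv{CR} is word
  reducible.
\end{Prop}

\begin{proof}
  Such a pseudovariety satisfies $x^{n+1}=x$ for some $n\ge1$. By the
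  solution of the restricted Burnside problem \cite{Zelmanov}, the
  locally finite groups of exponent dividing $n$ form a variety. The
  completely regular semigroups whose subgroups lie in it also form a
  variety \cite{PR}. The latter is locally finite, because so is every
  semigroup that is a union of locally finite groups \cite{Shevrin}.
  Finally, locally finite pseudovarieties are word reducible
  \cite[Proposition~1]{AK}.
\end{proof}

\section{Groups and completely regular semigroups}
\label{sec:cr}

The first result treats commutative semigroups, groups, and completely
regular semigroups at the same time. Note that
$\pv{Com}\subseteq\pv{DG}$.

\begin{Thm}\label{t:cr}
  Let \pv H be a pseudovariety of Abelian groups of infinite exponent,
  and let $\sigma$ be an implicit signature each of whose members is
  equal over \pv H to a possibly empty word. Then no pseudovariety in
  the interval $[\pv H,\pv L(\pv{CR}\vee\pv{DG})]$ is
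  $\sigma$-reducible.
\end{Thm}

\begin{proof}
  Let \pv V belong to the interval. Put $r=xyz$, $X=rxr$, $Y=ryr$, and
  $Z=rzr$, and consider the pseudoidentity
  \begin{equation}\label{eq:inverse}
    (XY)^{\omega-1}X=(ZY)^{\omega-1}Z.
  \end{equation}
  If $X,Y,Z$ take values in one group, then both sides give the
  inverse of~$Y$. Let $S$ be a finite semigroup generated by the
  values of $x,y,z$. If $S\in\pv{CR}$, then $S$ is a semilattice of
  completely simple semigroups, so $r$ lies in its minimum ideal and
  $X,Y,Z$ lie in the maximal subgroup containing~$r$. If
  $S\in\pv{DG}$, then the elements $\mathcal J$-above any given
  idempotent form a subsemigroup. Hence $(XY)^\omega$ and
  $(ZY)^\omega$ lie in the minimum ideal, and so do both sides
  of~\eqref{eq:inverse}. That ideal is a group, onto which $S$ retracts
  by multiplication by its identity element. Thus,
  \eqref{eq:inverse} holds in $\pv{CR}\vee\pv{DG}$.

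  Let $K$ and $L$ consist of the words over $\{x,y,z,t\}$ which, after
  deletion of~$t$, belong to $(XY)^*X$ and $(ZY)^*Z$, respectively.
  Replacing each $a\in\{x,y,z\}$ by $t^\omega at^\omega$
  in~\eqref{eq:inverse}, we obtain a pseudoidentity valid in
  $\pv L(\pv{CR}\vee\pv{DG})$. Its sides form a \pv V-solution for
  $(K,L)$.

  Now let $(u,v)$ be any \pv V-solution for $(K,L)$. The numbers of
  occurrences of $y$ and $z$ are $5n+2$ and $4n+2$ in $(XY)^nX$, and
  they are $5n+2$ and $5n+3$ in $(ZY)^nZ$. Counting letters modulo $m$
  extends continuously to pseudowords, so that
  \[
    4|u|_y-5|u|_z\equiv-2,\qquad |v|_z-|v|_y\equiv1\pmod m.
  \]
  If $\mathbb Z/m\mathbb Z\in\pv H$, then $u$ and $v$ have the same
  counts modulo~$m$, whence $|u|_y\equiv-3\pmod m$. On the other hand,
  by induction on its construction, every $\sigma$-word is equal over
  \pv H to a possibly empty word. If $u$ were equal over \pv H to a
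  word~$w$, then the positive integer $|w|_y+3$ would have arbitrarily
  large divisors. Hence $u$ is not a $\sigma$-word.
\end{proof}

The choice $\pv H=\pv{Ab}$, $\sigma=\omega$ gives
\cite[Theorem~4]{AK}, and shows also that \pv{DG}, \pv{LG}, and
\pv{LCom} are not $\omega$-reducible. The next corollary contains
Theorems~5 and~7 and Corollary~6 of~\cite{AK}. It includes the analog
of that corollary for completely regular semigroups, which was sought
there.

\begin{Cor}\label{c:cr}
  Let $\sigma$ be an arbitrary set of pseudowords, and let
  $\pv H_\sigma$ consist of the finite groups satisfying $w=1$ for all
  $w\in\sigma$. A pseudovariety in the interval
  $[\pv H_\sigma\cap\pv{Ab},\pv{CR}(\pv H_\sigma)]$ is
  $\sigma\cup\{\omega\}$-reducible if and only if $\pv H_\sigma$ has
  finite exponent.
\end{Cor}

\begin{proof}
  For infinite exponent, apply Theorem~\ref{t:cr} to
  $\pv H_\sigma\cap\pv{Ab}$ and $\sigma\cup\{\omega\}$. For finite
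  exponent, apply Proposition~\ref{p:positive}.
\end{proof}

In the same way, taking $\pv H=\pv V\cap\pv{Ab}$, we see that a
pseudovariety $\pv V\subseteq\pv{CR}$ is $\omega$-reducible if and only
if it has finite exponent. Some upper bound is needed in
Theorem~\ref{t:cr}, since \pv S is word reducible, but we do not claim
that ours is the best one.

\section{Aperiodic semigroups and arbitrary signatures}
\label{sec:main}

To handle all signatures, we construct equational pseudovarieties for
which every solution reveals a prescribed pseudoword. The first step
is to describe a pseudoword by languages of a very restricted kind.
Call a regular language \emph{stable} if it is closed under the
identities
\begin{equation}\label{eq:stable}
  x^2=x^3,\qquad x^2yx^2zx^2=x^2zx^2yx^2.
\end{equation}
A stable language is also closed under all consequences of these
identities, and finite intersections of stable languages are stable.

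Given an alphabet $A$, we fix continuous homomorphisms
$\varphi_k:\Om AS\to T_k$ ($k\ge1$) into finite monoids which together
separate points, and we put $\varphi_k(1)=1$.

\begin{Lemma}\label{l:encode}
  For every alphabet $A$, there are an alphabet $C$, a mapping
  $\pi:C\to A$, and a stable language $P\subseteq C^+$, no word of
  which is a proper factor of another, with the following property.
  For every infinite $w\in\Om AS$, there is a chain of nonempty stable
  languages
  \[
    P=G_0(w)\supseteq G_1(w)\supseteq G_2(w)\supseteq\cdots
  \]
  such that $|g|\ge k$ and $\varphi_k(\pi(g))=\varphi_k(w)$ whenever
  $k\ge1$ and $g\in G_k(w)$.
\end{Lemma}

\begin{proof}
  Let
  \[
    C=A\times\{1,2,3\}^3\times\{0,1\}\times
    \{\mathrm{first},\mathrm{middle},\mathrm{last}\}
  \]
  and let $\pi$ be the first projection. Thus, a letter of $C$ carries
  three \emph{digits}, a \emph{bit}, and a \emph{flag}. We number the
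  letters of a word $g\in C^*$ from $1$ to $|g|$, and its digits from
  $1$ to $3|g|$.

  Let $P$ consist of the words whose sequence of flags belongs to
  $\mathrm{first}\cdot\mathrm{middle}^*\cdot\mathrm{last}$. No word of
  $P$ is a proper factor of another. A factor of a word of $P$ that
  begins and ends with a square has only middle flags, and so $P$ is
  stable.

  Fix $k\ge1$ and put $b=4^{k+|T_k|}$. The intervals of positions
  $[hb+1,(h+1)b]$, with $h\ge0$, are called \emph{blocks}. The
  positions congruent to $2^{k-1}$ modulo $2^k$ are called
  \emph{$k$-positions}. Each block has $b/2^k\ge|T_k|$ of them, so we
  may fix an injection $\chi_k:T_k\to\{0,1\}^{b/2^k}$. Denote by $d(n)$
  the last nonzero digit of the positive integer $n$ in base~$4$. We
  say that $g\in C^*$ is \emph{$k$-correct} if:
  \begin{enumerate}[(i)]
  \item the $n$th digit of $g$ is $d(n)$ for every $n\le3|g|$ not
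    divisible by $4b$;
  \item in each block, the bits at the $k$-positions spell
    $\chi_k(\varphi_k(\pi(g')))$, where $g'$ is the prefix of $g$
    preceding the block; in an incomplete last block, they spell the
    corresponding prefix of this sequence.
  \end{enumerate}
  The $k$-correct words are those that can be read from the initial
  state of a finite partial deterministic automaton $\mathcal A_k$.
  Its state after reading $g$ consists of $|g|$ modulo $4b$ and of the
  values under $\varphi_k\circ\pi$ of $g$ and of the longest prefix of
  $g$ whose length is divisible by~$b$. This information suffices
  because, for $n$ not divisible by $4b$, the digit $d(n)$ depends only
  on $n$ modulo~$4b$. We keep only the accessible states.

  Suppose that a word $t$ occurs in $k$-correct words after prefixes
  of lengths $i$ and $i+\delta$, where $4b\nmid\delta$, and let $4^j$
  be the largest power of $4$ dividing~$\delta$. We claim that
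  \begin{equation}\label{eq:short}
    |t|<4^j.
  \end{equation}
  Otherwise, the indices of the $3|t|$ digits of the first occurrence
  include three consecutive multiples of~$4^j$. For at least one of
  them, say~$n$, neither $n$ nor $n+3\delta$ is divisible by $4^{j+1}$.
  Since $4^{j+1}$ divides $4b$, condition~(i) gives
  $d(n)=d(n+3\delta)$, that is, $n/4^j\equiv(n+3\delta)/4^j\pmod4$.
  This contradicts the choice of~$j$ and proves~\eqref{eq:short}.

  Now let $t\in C^+$ be such that $t^2$ labels a path
  in~$\mathcal A_k$. The claim, with $\delta=|t|$, shows that $4b$
  divides~$|t|$. A second application shows that all occurrences of
  $t$ in $k$-correct words start at the same position modulo~$4b$.
  Moreover, as $|t|\ge2b$, they contain a complete block. By~(ii), the
  bits in this block determine the value of the prefix preceding it.
  Together with the remaining letters of~$t$, this determines the
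  state reached at the end of~$t$. Thus, all paths labeled $t$ end at
  the same state $q_t$, and $q_t\cdot t=q_t$.

  It follows that $t^2$ and $t^3$ act in the same way. For
  $y,z\in C^+$, the word $t^2yt^2zt^2$ can be read from a state $q$
  exactly when $q\cdot t$, $q_t\cdot yt$, and $q_t\cdot zt$ are all
  defined, and it then leads to~$q_t$. This description is symmetric
  in $y$ and~$z$. If instead $t^2$ labels no path, then all these words
  act as the empty mapping. Hence the transition semigroup of
  $\mathcal A_k$ satisfies~\eqref{eq:stable}.

  Let $E_k$ be the set of $k$-correct words $g$ such that
  $\varphi_k(\pi(g))=\varphi_k(w)$ and $|g|\ge k$. Apart from the length
  condition, it is recognized by~$\mathcal A_k$. That condition does
  not affect stability, since a $k$-correct word containing a square
  has length at least $8b>k$. So $G_k(w)=P\cap E_1\cap\dots\cap E_k$ is
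  stable.

  It remains to see that $G_k(w)$ is nonempty. As $w$ is infinite,
  there is a word over $A$ of length at least $k+1$ on which
  $\varphi_1,\dots,\varphi_k$ take the same values as on~$w$. Give it
  the digits $d(n)$, the flags required by~$P$, and, for each $j\le k$,
  the bits required by~(ii) at the $j$-positions. There is no conflict,
  because the sets of $j$-positions are pairwise disjoint.
\end{proof}

The next lemma is a weak form of a standard factorization of
pseudowords (cf.~\cite[Section~8.1]{Almeida:book}). We include the
short argument.

\begin{Lemma}\label{l:factor}
  Every pseudoword is a finite product of letters and of pseudowords
  $w$ having an idempotent factor $e$ with $c(e)=c(w)$.
\end{Lemma}

\begin{proof}
  We use induction on the size of the content $A$ of the given
  pseudoword~$u$. Choose words $u_n$ of content $A$ converging to~$u$.
  Let $k_n$ be the largest number of factors in a factorization of
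  $u_n$ into words of content~$A$.

  If $(k_n)_n$ is bounded, then repeatedly cutting off the shortest
  prefix of content $A$ writes $u_n$ as a product of a bounded number
  of letters and words of smaller content. By compactness, $u$ is a
  product of letters and pseudowords of smaller content, and the
  induction hypothesis applies.

  Otherwise, let $\varphi$ be any continuous homomorphism from \Om AS
  to a finite semigroup. By the pigeonhole principle, some $u_n$ with
  $\varphi(u_n)=\varphi(u)$ has the form $ptq$, where $c(t)=A$ and
  $\varphi(pt)=\varphi(p)$. Then $\varphi(u)=\varphi(pt^\omega q)$. By
  compactness, $u=pt^\omega q$ for some possibly empty pseudowords
  $p,q$ and some pseudoword $t$ of content~$A$.
\end{proof}

\begin{Prop}\label{p:force}
  Suppose that $w\in\Om AS$ has an idempotent factor $e$ of
  content~$A$. Then there are an equational pseudovariety \pv V
  satisfying $x^2=x^3$, a mapping $\pi:D\to A$ between alphabets, and
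  regular languages $K,L\subseteq D^+$ such that $(K,L)$ has a
  \pv V-solution and $\pi(u)=w$ for every \pv V-solution $(u,v)$.
\end{Prop}

\begin{proof}
  Take $C$, $\pi$, and $P$ from Lemma~\ref{l:encode}. Put $r=6|C|+6$,
  let $M=\{m_0,\dots,m_r\}$ be a set of new letters, called
  \emph{markers}, and let $D=C\cup M$. Consider the words
  \begin{align*}
    s_1&=m_1m_2m_3\;m_0m_4m_5\;m_6m_7\cdots m_r\;s,\\
    s_2&=m_1m_2m_3\;m_4m_0m_5\;m_6m_7\cdots m_r\;s,\\
    s_3&=m_1m_2m_3\;m_4m_5m_0\;m_6m_7\cdots m_r\;s,
  \end{align*}
  where $s=m_1m_rm_0m_{r-1}m_{r-2}\cdots m_2$. They have the following
  properties:
  \begin{enumerate}[(a)]
  \item each half of $s_i$ contains every marker exactly once;
  \item no word of length $2$ occurs twice in~$s_i$, and no square
    occurs in~$s_i$;
  \item the only nonempty factor of $s_i$ in which no marker occurs
    exactly once is $s_i$ itself.
  \end{enumerate}
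  Properties (a) and (b) follow by inspection. A factor as in~(c)
  meets both halves, so it contains the first letter $m_1$ of the
  second half. It therefore contains the other occurrence of~$m_1$,
  hence the whole first half, and hence also the second half.

  The $2r+1$ places between consecutive letters of $s_i$ are called
  \emph{gaps} and are numbered from left to right. The $3|C|$ gaps
  $h=8,10,\dots,r$ are called \emph{windows}; the window $h$ lies
  between $m_{h-1}$ and~$m_h$. Assign a letter $c_h\in C$ to each
  window~$h$, using every letter of $C$ three times.

  We extend $\pi$ to $D$ as follows. The markers $m_1$ and $m_2$ are
  sent to the first and the last letter of~$w$, respectively. The
  markers $m_0,m_3,m_4,m_5,m_6$ are all sent to one letter $a\in A$.
  For each window~$h$, we choose the images of $m_{h-1}$ and $m_h$ so
  that $\pi(m_{h-1}c_hm_h)$ is a factor of~$e$. This is possible since
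  $\pi(c_h)$ occurs in $e$ and $e=e^3$.

  Writing $\pi(s_1)=a_1\cdots a_{2r+2}$, we obtain a factorization
  \begin{equation}\label{eq:w}
    w=a_1w_1a_2w_2\cdots w_{2r+1}a_{2r+2}
  \end{equation}
  in which $w_h=\pi(c_h)$ for each window~$h$, all other $w_h$ are
  infinite, and $w_3=w_4=w_5=w_6$. Indeed, the factor $e$ of $w$ may be
  replaced by any number of copies of~$e$. Take for $a_1$ and
  $a_{2r+2}$ the two end letters of~$w$. Locate each factor
  $a_h\pi(c_h)a_{h+1}$ given by a window, and each remaining
  letter~$a_h$, in a copy of $e$ of its own, in the required order.
  Leave one unused copy between any two consecutive used ones, and
  one at either end. For $a_3=\dots=a_7=a$, use the same factorization
  $e=e'ae''$ each time.

  \smallskip\noindent\emph{The languages.}
  For $k\ge0$, let $\Gamma_k$ be the set of tuples
  $g=(g_1,\dots,g_{2r+1})$ such that $g_h=c_h$ if $h$ is a window, and
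  $g_h\in G_k(w_h)$ otherwise. For $g\in\Gamma_0$, let $U_i(g)$ be
  obtained from $s_i$ by inserting each $g_h$ in the gap~$h$. The
  languages $U_i(\Gamma_k)$ are regular, and the three languages
  $R_i=U_i(\Gamma_0)$ are pairwise disjoint. We take $K=R_1$ and
  $L=R_3$.

  The \emph{level} of $g\in\Gamma_0$, and of each word $U_i(g)$, is the
  largest $k$ such that $g\in\Gamma_k$. It is finite by the length
  condition in Lemma~\ref{l:encode}. That lemma and~\eqref{eq:w} also
  give
  \begin{equation}\label{eq:value}
    \varphi_k(\pi(U_1(g)))=\varphi_k(w)
    \qquad(k\ge1,\ g\in\Gamma_k).
  \end{equation}

  \smallskip\noindent\emph{The pseudovariety.}
  Each $G_k(w_3)$ is an infinite regular language, so it has a word
  containing a square. Hence there are tuples $g^{(n)}\in\Gamma_0$ of
  strictly increasing levels $k_n$ such that
  $g^{(n)}_3=g^{(n)}_4=g^{(n)}_5=g^{(n)}_6$ and this word contains a
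  square. After passing to a subsequence and renumbering, we may
  assume that every component converges in \Om CS. Viewing the letters
  of $D$ as variables, let $\Sigma$ consist of $x^2=x^3$ and the
  identities
  \begin{equation}\label{eq:Sigma}
    \begin{aligned}
      U_1(g^{(n)})&=U_2(g^{(n)})&&\text{for $n$ even},\\
      U_2(g^{(n)})&=U_3(g^{(n)})&&\text{for $n$ odd}.
    \end{aligned}
  \end{equation}
  Let $\pv V=\op\Sigma\cl$. The limits
  $u_i=\lim U_i(g^{(n)})\in\overline{R_i}$ satisfy
  $\pv V\models u_1=u_2=u_3$. Thus, $(u_1,u_3)$ is a \pv V-solution for
  $(K,L)$.

  Note that each identity in~\eqref{eq:Sigma} is a consequence of the
  second identity in~\eqref{eq:stable}. Indeed, if
  $g^{(n)}_3=\alpha t^2\beta$, it suffices to substitute $t$ for~$x$,
  $\beta m_0\alpha$ for~$y$, and $\beta m_4\alpha$ or $\beta m_5\alpha$
  for~$z$.

  \smallskip\noindent\emph{Claim 1. Let $g\in\Gamma_0$, $p,q\in D^*$,
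    and let $\psi$ be an endomorphism of~$D^+$. If
    $p\psi(U_i(g))q\in R_j$ and $\psi(U_i(g))$ contains a marker, then
    $p=q=1$ and $\psi$ is the identity mapping.}

  Let $\theta$ be $\psi$ followed by deletion of the letters of~$C$.
  Then $\theta(U_i(g))$ is a nonempty factor of~$s_j$. Every $c\in C$
  occurs at least three times in $U_i(g)$, so $\theta(c)=1$ by~(a), and
  the factor is $\theta(s_i)$. Every marker $m$ occurs twice in~$s_i$.
  Hence $|\theta(m)|\le1$ by~(b), and $\theta(s_i)=s_j$ by~(c).
  Comparing lengths, and then the second halves, we get $\theta(m)=m$
  for all $m\in M$, and $i=j$.

  Write $p\psi(U_i(g))q=U_i(g')$ with $g'\in\Gamma_0$. This word begins
  and ends with markers, and all its markers lie in $\psi(U_i(g))$.
  Thus $p=q=1$, and each $\psi(g_h)$ is a factor of~$g'_h$. The windows
  now give $\psi(c)=c$ for all $c\in C$. For every other gap, $g_h$ is
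  then a factor of $g'_h$ and both belong to~$P$, so $g_h=g'_h$. Hence
  $\psi$ fixes the word $U_i(g)$. As this word contains all letters and
  $\psi$ erases none, the claim follows.

  \smallskip
  For $k\ge0$, let $F_k$ consist of the words of level $k$ in~$R_1$
  and, in case $k=k_n$ for an even~$n$, also those of level $k$
  in~$R_2$. This is a regular language disjoint from~$L$.

  \smallskip\noindent\emph{Claim 2. Each language $F_k$ is closed
    under~$\Sigma$.}

  Consider an application of an identity from~$\Sigma$, in either
  direction, to a word of~$F_k$. Suppose first that the factor being
  replaced contains no marker. By~(b), this is always so for the
  identity $x^2=x^3$. The factor then lies in a single gap~$h$, which is
  not a window, and its replacement contains no marker either, as both
  sides of the identity involve the same variables. The identity is a
  consequence of~\eqref{eq:stable}, and all languages $G_l(w_h)$ are
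  stable. So the new word lies in the same $R_j$ and has the same level
  as the old one, whence it belongs to~$F_k$.

  Suppose next that the factor contains a marker. By Claim~1, the whole
  word is one side of an identity~\eqref{eq:Sigma}, say the $n$th, and
  it is replaced by the other side. In particular, $k=k_n$. If $n$ is
  even, then both sides belong to~$F_k$. If $n$ is odd, then
  $F_k\subseteq R_1$ contains neither side, so this case does not
  occur. The claim is proved.

  \smallskip
  Finally, let $(u,v)$ be any \pv V-solution for $(K,L)$. Since
  $v\in\overline L$, Lemma~\ref{l:closed} and Claim~2 show that $u$
  belongs to no $\overline{F_k}$. From
  $K\subseteq F_0\cup\dots\cup F_{k-1}\cup U_1(\Gamma_k)$, we deduce
  that $u\in\overline{U_1(\Gamma_k)}$ for every $k\ge1$.
  By~\eqref{eq:value}, we have $\varphi_k(\pi(u))=\varphi_k(w)$ for
  every $k\ge1$, that is, $\pi(u)=w$.
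\end{proof}

We can now prove the main result.

\begin{Thm}\label{t:main}
  The following conditions are equivalent for an implicit
  signature~$\sigma$:
  \begin{enumerate}[(1)]
  \item every $\sigma$-equational pseudovariety is $\sigma$-reducible;
  \item every equational pseudovariety satisfying $x^2=x^3$ is
    $\sigma$-reducible;
  \item every pseudoword is a $\sigma$-word.
  \end{enumerate}
\end{Thm}

\begin{proof}
  The implications $(3)\Rightarrow(1)\Rightarrow(2)$ are immediate.
  Assume~(2). By Lemma~\ref{l:factor}, it suffices to show that every
  pseudoword $w$ as in Proposition~\ref{p:force} is a $\sigma$-word.
  The pseudovariety \pv V given by that proposition is
  $\sigma$-reducible, so $(K,L)$ has a \pv V-solution $(u,v)$ in
  $\sigma$-words. Then $w=\pi(u)$ is a $\sigma$-word.
\end{proof}

Since there are continuum many pseudowords, condition~(3) fails for
every signature of smaller cardinality, and in particular for $\omega$
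and~$\kappa$. The identity $x^2=x^3$ is optimal in the following
sense.

\begin{Cor}\label{c:index}
  Let $\sigma$ be an implicit signature such that some pseudoword is
  not a $\sigma$-word, and let $m,n\ge1$. Then all equational
  pseudovarieties satisfying $x^m=x^{m+n}$ are $\sigma$-reducible if
  and only if $m=1$.
\end{Cor}

\begin{proof}
  For $m=1$, use Proposition~\ref{p:positive}. For $m\ge2$, the
  identity follows from $x^2=x^3$, and Theorem~\ref{t:main} applies.
\end{proof}

\section{A finitely based example}
\label{sec:fb}

One cannot restrict condition~(2) of Theorem~\ref{t:main} to finite
sets of identities. There are only countably many such sets and
countably many pairs of regular languages, so choosing one solution
whenever there is any gives a countable signature that serves them
all. We show that such a signature must contain a non-computable
operation.

A pseudoword is \emph{computable} if there is an algorithm that finds
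its value, given a finite semigroup and values for the letters. If all
members of $\sigma$ are computable, then so is every $\sigma$-word.
The finite prefixes of an infinite computable pseudoword form a
computable right infinite word: the prefix of length $n$ is found by
evaluating in the semigroup of words of length at most~$n$, with
products truncated on the right.

\begin{Thm}\label{t:fb}
  There is a pseudovariety of aperiodic semigroups, defined by finitely
  many word identities, which is not $\sigma$-reducible for any
  implicit signature $\sigma$ consisting of computable pseudowords.
\end{Thm}

\begin{proof}
  By a theorem of Kleene \cite{Kleene}, there is an infinite decidable
  prefix-closed set of binary words with no computable branch. Here, a
  \emph{branch} is a right infinite word all of whose finite prefixes
  belong to the set. Let $\mu$ be the substitution $a\mapsto ab$,
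  $b\mapsto ba$. The words $\mu^n(a)$ and $\mu^n(b)$ are cube-free
  \cite{Lothaire}. Pair each word of Kleene's set, letter by letter,
  with the prefix of the same length of the Thue--Morse word
  $\lim\mu^n(a)$, and rename the four resulting letters. We obtain an
  infinite decidable prefix-closed set $T$ of cube-free words over
  $I=\{a,b,a',b'\}$. It has a branch, by K\"onig's lemma, but no
  computable branch.

  We represent an integer $n\ge0$ by the pair $(\mu^n(a),\mu^n(b))$. If
  $(X,Y)$ represents~$n$, then $(XY,YX)$ represents $n+1$. Conversely,
  \begin{equation}\label{eq:pred}
    \parbox{.8\textwidth}{if $X,Y$ are nonempty words and $(XY,YX)$
      represents~$n$, then $n\ge1$ and $(X,Y)$ represents $n-1$.}
  \end{equation}
  Indeed, $\mu^n(a)$ has length $2^n$ and its two halves differ, so it
  is primitive. Hence only one of its cyclic shifts equals $\mu^n(b)$.

  \smallskip\noindent\emph{The machine.}
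  We use a deterministic machine with states $1,\dots,\ell$, counters
  $0,\dots,r$, and an input over $I$ that is read from left to right.
  Each state carries one instruction, of one of four types:
  \begin{itemize}
  \item increment a counter and go to a given state;
  \item test a counter, going to one given state if it is zero, and
    otherwise decrementing it and going to another;
  \item read a letter and go to a state depending on that letter;
  \item halt.
  \end{itemize}
  Counter $0$ is a \emph{clock}: no instruction mentions it, and it is
  incremented at every step. Counter machines compute all recursive
  functions \cite{Minsky}. We may therefore fix a machine which,
  started in state~$1$ with all counters zero, repeats the following:
  it reads a letter, decides whether the word read so far belongs
  to~$T$, and halts if it does not.

  Fix $N>\max\{\ell,2r+9\}$. For a state $q$, let
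  $W_q(X_0,Y_0,\dots,X_r,Y_r,Z)$ be the word
  \[
    y^N\#a\#b\#a'\#b'\#a^q\#X_0\#Y_0\#\cdots\#X_r\#Y_r\#Z\#.
  \]
  It has $2r+9$ occurrences of the letter~$\#$. The factors between
  consecutive occurrences are called \emph{fields}. A
  \emph{configuration} $\gamma$ consists of a state~$q$, counter values
  $n_0,\dots,n_r$, the part $p\in I^*$ of the input already read, and
  the remaining part $z\in I^*$. We encode it by the following word
  over $D=I\cup\{y,\#\}$:
  \[
    [\gamma]=W_q\bigl(\mu^{n_0}(a),\mu^{n_0}(b),\dots,
    \mu^{n_r}(a),\mu^{n_r}(b),ap\bigr)\,z.
  \]
  The initial configuration on input $z$ is encoded by $Jz$, where
  $J=W_1(a,b,\dots,a,b,a)$.

  \smallskip\noindent\emph{The pseudovariety.}
  All letters, including those of~$D$, are now viewed as variables.
  For each of the finitely many kinds of step, say from state $q$ to
  state~$q'$, we take a \emph{step identity}
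  $W_q(\dots,Z)=W_{q'}(\dots,Z)$. If the step reads the letter $c\in I$,
  we take instead $W_q(\dots,Z)\,c=W_{q'}(\dots,Zc)$. The two arguments
  corresponding to counter $i$ are as follows:
  \[
    \begin{array}{l|c|c}
      \text{counter $i$ is}&\text{left side}&\text{right side}\\\hline
      \text{incremented}&X_i,\ Y_i&X_iY_i,\ Y_iX_i\\
      \text{decremented}&X_iY_i,\ Y_iX_i&X_i,\ Y_i\\
      \text{found to be zero}&a,\ b&a,\ b\\
      \text{not involved}&X_i,\ Y_i&X_i,\ Y_i
    \end{array}
  \]
  If one step leads from $\gamma$ to~$\gamma'$, then one application of
  a step identity transforms $[\gamma]$ into~$[\gamma']$. Let $\Sigma$
  consist of the step identities, the identity $x^{N+1}=x^{N+2}$, and
  \begin{equation}\label{eq:accept}
    y^N\#XY^NZ\#=y^{N+1}\#XY^NZ\#.
  \end{equation}
  The set $\Sigma$ is finite and $\pv V=\op\Sigma\cl$ is aperiodic. Put
  $K=JI^*$ and $L=y^{N+1}D^*$.

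  \smallskip\noindent\emph{There is a solution.}
  Let $w\in\Om IS$ be an accumulation point of the sequence of prefixes
  of a branch of~$T$. We show that $\pv V\models Jw=yJw$, so that
  $(Jw,yJw)$ is a \pv V-solution for $(K,L)$. Let $\eta:\Om DS\to S$ be
  a continuous homomorphism with $S\in\pv V$, and let $p$ be the prefix
  of $w$ of length $|S|+2$. By the pigeonhole principle, $p=p_1p_2p_3$
  with all three factors nonempty and $\eta(p_1p_2)=\eta(p_1)$. Hence
  $\eta(p)=\eta(p_1p_2^Np_3)$. As $p\in T$, the machine reads all of the
  input~$p$. The step identities therefore give a word $Q$ such that
  \[
    \eta(Jp)=\eta(y^N\#Qp\#)=\eta(y^N\#Qp_1p_2^Np_3\#).
  \]
  By~\eqref{eq:accept}, this element is fixed under left multiplication
  by~$\eta(y)$. So is $\eta(Jw)$, since $p$ is a prefix of~$w$.

  \smallskip\noindent\emph{No solution is computable.}
  Let $(u,v)$ be a \pv V-solution for $(K,L)$. Then $u=Jw$ for a
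  possibly empty pseudoword $w$ over~$I$. It suffices to prove that $w$
  is infinite and that all its finite prefixes lie in~$T$. They then
  form a branch of~$T$, and so $u$ is not computable. If this fails, we
  are in one of two cases:
  \begin{enumerate}[(A)]
  \item $w$ has a finite prefix outside~$T$; we let $f$ be the shortest
    one and put $E=I^*$;
  \item $w$ is a word of~$T$; we put $f=w$ and $E=\{1\}$.
  \end{enumerate}
  In both cases, $af$ contains no $N$th power, since all proper
  prefixes of $f$ are cube-free and $N\ge5$. On input~$f$, the machine
  stops in a configuration $\gamma_*$ in which all of $f$ has been
  read. Its state is a halting state in case~(A) and a reading state in
  case~(B).

  Let $\mathcal C$ be the set of all configurations that lead to
  $\gamma_*$ in zero or more steps. For each of them, the whole input
  is~$f$ and the number of those steps is at most the clock value
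  of~$\gamma_*$. This bounds all counters, so $\mathcal C$ is finite.
  Hence
  \[
    F=\{[\gamma]e:\gamma\in\mathcal C,\ e\in E\}
  \]
  is a regular language. We have $u\in\overline F$ and
  $F\cap L=\emptyset$. By Lemma~\ref{l:closed}, we reach a contradiction
  once we show that $F$ is closed under~$\Sigma$.

  Consider a word $[\gamma]e\in F$, and let $z$ be the unread input
  in~$\gamma$. Neither $z$ nor any field of $[\gamma]$ contains an $N$th
  power. Suppose that a factor $\psi(U)$ of $[\gamma]e$ is replaced by
  $\psi(U')$, where $U=U'$ or $U'=U$ belongs to~$\Sigma$. The words $U$
  and $U'$ involve the same variables and begin with the $N$th power of
  the same variable. Let $t$ be the image of that variable under~$\psi$.
  In $[\gamma]e$, the letter $\#$ occurs fewer than $N$ times and $y$
  occurs only in the prefix~$y^N$. So either $t\in I^+$, or $t=y$ and
  $\psi(U)$ occurs as a prefix.

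  If $t\in I^+$, then the occurrence of $\psi(U)$ lies in the
  suffix~$ze$, and its prefix $t^N$ ends beyond~$z$. In particular, we
  are in case~(A). The replacement leaves $[\gamma]$ untouched and
  introduces only letters of~$I$, so the new word belongs to~$F$.

  Suppose that $t=y$. Then $U$ does not begin with an $(N+1)$th power
  of a variable, so it is the left side of~\eqref{eq:accept} or a side
  of a step identity. In either case, $\psi(\#)$ begins with~$\#$. The
  first alternative would give an $N$th power between two occurrences
  of~$\#$. Such a power cannot contain~$\#$, so it would lie in a field,
  which is impossible. Thus $U$ is a side of a step identity, and it has
  as many occurrences of $\#$ as $[\gamma]e$. It follows that
  $\psi(\#)=\#\rho$ with $\rho\in I^*$, and that the image of no other
  variable contains~$\#$. The first field gives $\rho\psi(a)=a$, whence
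  $\rho=1$. So $\psi$ maps each field of $U$ to the corresponding field
  of~$[\gamma]$. In particular, it fixes the letters of~$I$, and the
  state in $U$ is that of~$\gamma$.

  If $U$ is the right side of the step identity, then \eqref{eq:pred}
  and the form of that identity show that the new word is $[\gamma']e$,
  where $\gamma'$ is a configuration leading to $\gamma$ in one step.
  Then $\gamma'\in\mathcal C$. If $U$ is the left side, then
  $\gamma\ne\gamma_*$: in case~(A) no step starts at the state
  of~$\gamma_*$, and in case~(B) no letter follows the last $\#$
  of~$[\gamma_*]e$. The new word is then $[\gamma']e$, where $\gamma'$
  is the successor of~$\gamma$, again by~\eqref{eq:pred}. It belongs to
  $F$ because the machine is deterministic. Thus $F$ is closed
  under~$\Sigma$, which completes the proof.
\end{proof}

In particular, a finite basis of word identities does not guarantee
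$\kappa$-reducibility, even for aperiodic semigroups. The
pseudovariety of Theorem~\ref{t:fb} has decidable membership problem,
yet it cannot be made reducible by adding computable operations to the
signature, as was done for the pseudovarieties of groups in
\cite{Almeida:dyn,Ali1,Ali2}.

\end{document}
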